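# The Tensor Rank of Matrix Pencils and the Rank Median of Three Matrices are Computable in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor rank of a matrix pencil $xA+yB$ is the number of multiplications needed by a bilinear algorithm that evaluates the pair of bilinear forms $A,B$. Grigoriev and Ja'Ja' determined it in the late 1970s for fields that are large compared with the matrices. Their formula fails over small fields. We give an exact formula over every finite field, and a polynomial-time algorithm that finds an optimal decomposition.

The same method solves the matrix median problem, which asks for a matrix minimizing the sum of its rank distances to the inputs. Exact algorithms were known for three orthogonal matrices. For three arbitrary matrices over any field, we give closed formulas for the optimal sum and for the optimal maximum distance. Over finite fields and the rationals, optimal solutions can be found in polynomial time. For every fixed number of inputs greater than three, both problems are NP-hard over every field.

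## 1 Introduction

Bilinear complexity studies how many multiplications are needed to evaluate a family of bilinear forms. This number is the rank of the associated tensor, and it governs the cost of problems such as polynomial and matrix multiplication [4]. For one form it is the rank of a matrix. For an unbounded number of forms, Håstad [16] proved that computing it is NP-hard over every finite field.

The first case beyond matrix rank is that of two forms, that is, of an $m\times n$ *pencil* $T=xA+yB$. Grigoriev [15] and Ja'Ja' [17] expressed the tensor rank $R(T)$ through the Kronecker canonical form of $T$; see also [4, Chapter 19]. Their upper bound uses interpolation and needs a large field. Over $\mathbb F_q$, the condition $q\ge m,n$ suffices [8]. Some condition is necessary: Sumi, Miyazaki and Sakata [25] exhibit a $3\times3$ pencil over $\mathbb F_2$ for which the formula fails.

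Small fields were studied by Ja'Ja' [18], and linear codes provide lower bounds there [3]. Over $\mathbb F_2$, Mirwald and Schnorr [21] studied the related problem for pairs of quadratic Boolean forms. We recall that Mirwald's dissertation also treats the rank of matrix pairs over $\mathbb F_2$. We have not been able to consult it, and we claim no priority for the case $q=2$. To our knowledge, no formula or polynomial-time algorithm was known for all pencils over an arbitrary fixed finite field.

A second problem comes from comparative genomics. The *rank distance* between two matrices is the rank of their difference. Zanetti, Biller and Meidanis [28] introduced the problem of finding a median of three matrices under this distance, and gave $4/3$-approximations. Exact polynomial-time algorithms were later found for real orthogonal inputs [6, 19]. We know of none for general inputs. Variants in which the solution must represent a genome or a permutation are studied in [2, 9, 22]. Here the solution is an arbitrary matrix.

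Both problems ask when a pencil is a subpencil of a diagonal one, up to equivalence. This is a matrix completion question, in the line of the interlacing theorem of Sá [24] and Thompson [26]. For completions to a prescribed similarity class, Gohberg, Kaashoek and van Schagen [14] found necessary conditions. Cabral and Silva [5] and Dodig and Stošić [10, 11] solved that problem over algebraically closed fields. Over such fields, the criterion of Theorem 2 below is a special case of their work. We prove it directly over every field, including the situation that matters for tensor rank, where the diagonal pencil may have no invertible member.

**Our contributions.** Let $\rho$ be the rank of $T$ over the field of rational functions, and let $e_1,\dots,e_p$ be its positive minimal indices. Write $a^+=\max\{a,0\}$.

- *Prescribed ranks (Section 3).* Over every field, we characterize when $T=\sum_s\ell_sM_s$ for given linear forms $\ell_s$ and matrices $M_s$ obeying given rank bounds.

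- *Tensor rank (Section 4).* Let $\delta$ count the invariant factors of $T$ that do not divide $x^qy-xy^q$. Over $\mathbb F_q$,
$$R(T)=\max\left\{\rho+p+\delta,\ \left\lceil\frac1q\Big(\sum_{s\in\mathbb P^1(\mathbb F_q)}\operatorname{rk}T(s)+\sum_{i=1}^p(q-e_i)^+\Big)\right\rceil\right\}.$$
The first term is the classical formula. The second accounts for every failure of that formula.

- *Three matrices (Section 5).* We determine when three balls in the rank metric have a common point. This gives the optimal sum and the optimal maximum of the distances to three matrices.

- *Algorithms (Section 6).* The corresponding decompositions and optimal matrices can be computed in deterministic polynomial time.

- *Four or more matrices (Section 7).* Minimizing the sum or the maximum of the distances to $k$ matrices is NP-hard for every fixed $k\ge4$ and every field.

Section 2 fixes notation, and Section 8 lists open problems.

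## 2 Preliminaries

Let $F$ be a field. A *form* is a homogeneous polynomial in $F[x,y]$. We denote by $V_d$ the space of forms of degree $d$, with $V_d=0$ for $d<0$. For each point $s\in\mathbb P^1(F)$, fix a representative $(a,b)$ and put $\ell_s=bx-ay$. For a pencil $T=xA+yB$, put $T(s)=aA+bB$.

We write $T\le T'$, and call $T$ a *restriction* of $T'$, if $T=UT'U'$ for matrices $U,U'$ over $F$. The pencils are *equivalent* if $U$ and $U'$ can be chosen invertible. Restriction is transitive, and it is compatible with transposition and with the block diagonal sum $\oplus$.

**Kronecker blocks.** Each block is a pencil whose value at $(a,b)$ is multiplication by $bx-ay$ between two spaces.

- For $e\ge1$, the *singular block* $P_e$ maps $V_{e-1}$ to $V_e$. It has size $(e+1)\times e$.
- For a nonzero form $f$, put $V_d(f)=V_d/fV_{d-\deg f}$. The *regular block* $C(f)$ maps $V_d(f)$ to $V_{d+1}(f)$, where $d\ge\deg f$. It is square of size $\deg f$.

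By the Chinese remainder theorem, $C(fg)$ is equivalent to $C(f)\oplus C(g)$ when $f$ and $g$ are coprime. If $y\nmid f$, then $C(f)$ is the companion pencil of $f(x,1)$, while $C(y^a)$ is a Jordan block at infinity. Hence, up to equivalence, $C(f)$ is independent of $d$ and equals its transpose. The block $C(1)$ is empty.

**Theorem 1 (Kronecker; see [1, Section 4.3] for arbitrary fields).** *Every pencil is equivalent to a direct sum of a zero matrix, blocks $P_{e_i}$ or $P_{e_i}^{\mathsf T}$ for $i=1,\dots,p$, and blocks $C(f_1),C(f_2),\dots$, where $f_{i+1}\mid f_i$ and $f_i=1$ for large $i$. The singular blocks are unique up to order, and the $f_i$ are unique up to scalars.*

The $e_i$ are the *positive minimal indices*, and the $f_i$ are the *invariant factors*. Put
$$\rho=\sum_i e_i+\sum_i\deg f_i .$$
The nonzero entries of the Smith form of $T(x,1)$ are $f_\rho(x,1),\dots,f_1(x,1)$, and similarly for $T(1,y)$. If $\mu_s$ is the number of $f_i$ divisible by $\ell_s$, then
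$$\operatorname{rk}T(s)=\rho-\mu_s. \tag{1}$$

For an $m\times n$ pencil, let $\kappa_d(T)=\dim\{v\in V_d^{\,n}:Tv=0\}$. The block $P_e$ has no right kernel, and its left kernel is generated by $(x^e,x^{e-1}y,\dots,y^e)$. Thus, if the zero summand in Theorem 1 is absent,
$$m+n=2\rho+p,\qquad \kappa_d(T)+\kappa_d(T^{\mathsf T})=\sum_i(d+1-e_i)^+. \tag{2}$$

**Decompositions.** Fix a finite nonempty set $S\subseteq\mathbb P^1(F)$. For $J\subseteq S$, put $\Lambda_J=\prod_{s\in J}\ell_s$. Let $\delta$ be the number of invariant factors that do not divide $\Lambda_S$. These are $f_1,\dots,f_\delta$.

Suppose the regular blocks are presented as $\bigoplus_jC(g_j)$, with no divisibility assumption. By the Chinese remainder theorem, each prime power divides as many $g_j$ as it does $f_i$. Consequently,
$$\mu_s=|\{j:\ell_s\mid g_j\}|,\qquad \delta\le|\{j:g_j\nmid\Lambda_S\}|. \tag{3}$$

Let $r=(r_s)_{s\in S}$ be a vector of non-negative integers. A *decomposition of type $r$* is an expression
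$$T=\sum_{s\in S}\ell_sM_s,\qquad \operatorname{rk}M_s\le r_s,$$
with matrices $M_s$ over $F$. Let $D_r=\bigoplus_s\ell_sI_{r_s}$. Factoring each $M_s$ through $F^{r_s}$ shows that such a decomposition exists if and only if $T\le D_r$.

For $|S|\ge2$, let $R_S(T)$ be the least possible value of $\sum_s r_s$. The *tensor rank* $R(T)$ is the least number of terms in an expression of $T$ as a sum of rank-one matrices multiplied by linear forms. Over a finite field, $R(T)=R_S(T)$ for $S=\mathbb P^1(F)$.

**Median and closest problems.** The field $F$ and the number $k$ of inputs are fixed.

> **Rank Median**
> *Instance:* Matrices $A_1,\dots,A_k\in F^{m\times n}$ and an integer $b$.
> *Question:* Does some $X\in F^{m\times n}$ satisfy $\sum_i\operatorname{rk}(X-A_i)\le b$?

> **Rank Closest**
> *Instance:* Matrices $A_1,\dots,A_k\in F^{m\times n}$ and an integer $b$.
> *Question:* Does some $X\in F^{m\times n}$ satisfy $\max_i\operatorname{rk}(X-A_i)\le b$?

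We write $\mathsf{med}$ and $\mathsf{clo}$ for the two optima, and $d_{ij}=\operatorname{rk}(A_i-A_j)$.

## 3 Decompositions with prescribed ranks

Throughout this section, put
$$N=\sum_{s\in S}r_s,\qquad t=N-\rho-p .$$

**Theorem 2.** *Over every field, the following are equivalent.*

1. *$T$ has a decomposition of type $r$.*
2. *The following inequalities hold:*
   - *(a) $t\ge\delta$;*
   - *(b) $r_s\ge\mu_s-t$ for every $s\in S$;*
   - *(c) for every nonempty $J\subseteq S$,*
   $$\sum_{s\in J}(N-r_s)\ \ge\ \sum_{s\in J}\operatorname{rk}T(s)+\sum_{i=1}^p(|J|-1-e_i)^+ .$$
3. *We have $t\ge\delta$, and there are sets $J_1,\dots,J_p\subseteq S$ with $|J_i|\le e_i+1$ such that all the numbers*
$$u_s=r_s-\mu_s-|\{i:s\in J_i\}|\qquad(s\in S)$$
*lie in $[-t,t]$.*

Lemmas 4, 5 and 7 prove the three implications.

### 3.1 Necessary conditions

For an irreducible form $\pi$ and $a\ge1$, let $\nu(\pi^a)$ be the number of invariant factors divisible by $\pi^a$. For an $m\times n$ pencil $T$ and a nonempty set $J\subseteq S$, define
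$$\Psi_{\pi^a}(T)=m+n-\rho+\nu(\pi^a),$$
$$\Phi_J(T)=\sum_{s\in J}\operatorname{rk}T(s)+\kappa_{|J|-2}(T)+\kappa_{|J|-2}(T^{\mathsf T}).$$
Both quantities are invariant under equivalence and transposition.

**Lemma 3.** *Deleting a row or a column increases neither $\Psi_{\pi^a}$ nor $\Phi_J$.*

*Proof.* By symmetry, it suffices to compare $T=[\,T'\ \ c\,]$ with $T'$, where $c$ is a column.

For $\Psi$, set $y=1$ and work over the local ring $F[x]/(\pi(x,1)^a)$. If $\pi$ is a scalar multiple of $y$, exchange the roles of the variables. Over this ring, the Smith form of $T$ has exactly $\rho-\nu(\pi^a)$ nonzero entries. This is therefore the minimum number of generators of the column module of $T$. Generators for the column module of $T'$, together with $c$, generate that of $T$. So the deletion lowers $\rho-\nu(\pi^a)$ by at most one, while it lowers $m+n$ by exactly one.

For $\Phi$, let $j=|J|$. Appending a zero coordinate gives $\kappa_{j-2}(T')\le\kappa_{j-2}(T)$. Let $K'$ and $K$ be the spaces of row vectors $v\in V_{j-2}^{\,m}$ with $vT'=0$ and $vT=0$, respectively. Then $K$ is the kernel of the map
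$$K'\to V_{j-1},\qquad v\mapsto vc .$$
Let $J_0=\{s\in J:\operatorname{rk}T(s)=\operatorname{rk}T'(s)\}$. For $s\in J_0$, the vector $c(s)$ lies in the column space of $T'(s)$, so $vc$ vanishes at $s$. The image of the map thus consists of multiples of $\Lambda_{J_0}$, and has dimension at most $j-|J_0|$. Hence
$$\dim K'-\dim K\le j-|J_0|=\sum_{s\in J}\big(\operatorname{rk}T(s)-\operatorname{rk}T'(s)\big).$$
Together these inequalities give $\Phi_J(T')\le\Phi_J(T)$. ∎

**Lemma 4.** *Condition 1 implies condition 2.*

*Proof.* Removing the zero summand changes neither condition, so assume it is absent. Write $T=UD_rU'$. By (2) with $d=0$, no nonzero constant vector lies in the left or right kernel of $T$. Thus $U$ has full row rank and $U'$ has full column rank. Completing both to invertible matrices exhibits $T$ as a submatrix of a pencil equivalent to $D_r$.

By (2), $\Psi_{\pi^a}(T)=\rho+p+\nu(\pi^a)$. Suppose $\delta>0$, and choose a prime power $\pi^a$ that divides $f_\delta$ but not $\Lambda_S$. Then $\nu(\pi^a)\ge\delta$ for $T$, while $\Psi_{\pi^a}(D_r)=N$. If $\delta=0$, the same holds with $\pi^a=x^2$. Lemma 3 gives (a).

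For $\pi^a=\ell_s$, Lemma 3 gives $\rho+p+\mu_s\le N+r_s$, which is (b). Finally, the left and right sides of (c) are $\Phi_J(D_r)$ and $\Phi_J(T)$. ∎

The next step is the flow argument behind the Gale–Ryser theorem [12, 23].

**Lemma 5.** *Condition 2 implies condition 3.*

*Proof.* By (1), $N-r_s-\operatorname{rk}T(s)=p-(r_s-\mu_s-t)$. So (c) can be rewritten as
$$\sum_{s\in J}(r_s-\mu_s-t)\le\sum_i\min\{|J|,e_i+1\}.$$
Put $a_s=(r_s-\mu_s-t)^+$. Applying this inequality to $\{s\in J:a_s>0\}$ shows that
$$\sum_{s\in J}a_s\le\sum_i\min\{|J|,e_i+1\}\qquad\text{for every }J\subseteq S.$$

Build a network with an arc of capacity $a_s$ from the source to each $s\in S$, an arc of capacity $1$ from each $s$ to each $i\in\{1,\dots,p\}$, and an arc of capacity $e_i+1$ from each $i$ to the sink. A cut whose source side meets $S$ in $J$ has capacity at least
$$\sum_{s\notin J}a_s+\sum_i\min\{|J|,e_i+1\}\ \ge\ \sum_{s\in S}a_s .$$
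Hence an integral flow saturates all source arcs. Let $J_i$ be the set of points that send flow to $i$. Each $s$ lies in exactly $a_s$ of these sets, so $u_s=\min\{r_s-\mu_s,t\}$. By (a) and (b), this lies in $[-t,t]$. ∎

### 3.2 Exchanging regular and singular blocks

The classical upper bound rests on two facts: a product modulo $f$ can be read from the full product, and a full product can be recovered by interpolation. The following lemma refines both. Its second part lets a regular block and a singular block share multiplications.

**Lemma 6.** *Let $f,g,h$ be nonzero forms and let $e\ge1$.*

1. *If $f=gh$ and $\deg h=e$, then $C(f)\le C(g)\oplus P_e$.*
2. *If $g\mid f$ and $\deg(gh)=e+1$, then $C(f)\oplus P_e\le C(fh)\oplus C(g)$. The same holds with $P_e^{\mathsf T}$ in place of $P_e$.*

*Proof.* For every nonzero form $z$ and every $j\ge\max\{1,\deg z\}$, some form of degree $j$ is coprime to $z$. Indeed, write $z=y^bz_0$ with $y\nmid z_0$, and take $x^{j-\deg z_0}z_0+y^j$. In both parts, put $d=2(\deg f+e+1)$.

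(1) Choose $w$ of degree $d-e+1$ coprime to $h$. For $i=0,1$, define
$$\varphi_i:V_{d-e+i}(g)\oplus V_{e-1+i}\to V_{d+i}(f),\qquad(a,v)\mapsto ha+wv .$$
These maps are well defined and commute with multiplication by linear forms. Therefore
$$C(f)\,\varphi_0=\varphi_1\,(C(g)\oplus P_e).$$
Suppose $\varphi_0(a,v)=0$. Then $h\mid wv$, so $h\mid v$. As $v\in V_{e-1}$, we get $v=0$, and then $g\mid a$. Thus $\varphi_0$ is injective. Its domain and codomain both have dimension $\deg f$, so it is invertible. Multiplying by $\varphi_0^{-1}$ on the right gives the restriction.

(2) Choose $w$ of degree $d-e+1$ coprime to $gh$, and put $d'=d-\deg h$. For $i=0,1$, define
$$\psi_i:V_{d'+i}(f)\oplus V_{e-1+i}\to V_{d+i}(fh)\oplus V_{d'+i}(g),\qquad(a,v)\mapsto(ha+wv,\ a).$$
These maps are well defined because $g\mid f$. As before,
$$\psi_1\,(C(f)\oplus P_e)=(C(fh)\oplus C(g))\,\psi_0 .$$
Suppose $\psi_1(a,v)=0$. Then $g\mid a$ and $fh\mid ha+wv$. It follows that $gh\mid wv$, so $gh\mid v$. As $v\in V_e$ and $\deg(gh)=e+1$, we get $v=0$, and then $f\mid a$. Thus $\psi_1$ is injective. Multiplying by a left inverse of $\psi_1$ gives the restriction. The statement for $P_e^{\mathsf T}$ follows by transposition. ∎

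### 3.3 Constructing the decomposition

**Lemma 7.** *Condition 3 implies condition 1.*

*Proof.* Fix $r$ and use induction on $2t+p\ge0$. In each case we either prove $T\le D_r$ directly, or find a pencil $T'\ge T$ that satisfies condition 3 with $2t'+p'<2t+p$. Primes denote the parameters of $T'$.

Since $N=t+\sum_i\deg f_i+\sum_i(e_i+1)$, we have
$$\sum_{s\in S}u_s=t+\Big(\sum_i\deg f_i-\sum_{s\in S}\mu_s\Big)+\sum_{i=1}^p(e_i+1-|J_i|). \tag{4}$$
The number $t$, the middle term and each summand of the last term are non-negative.

*Case 1: $p\ge1$.* Put $e=e_p$, $J=J_p$ and $f=f_1$. We may assume $J\neq\emptyset$. Otherwise (4) is positive, so some $u_s$ is positive, and adding that point to $J$ preserves condition 3.

Choose $s_0\in J$ and set
$$g=\gcd(f,\Lambda_J),\qquad h=\frac{\Lambda_J}{g}\,\ell_{s_0}^{\,e+1-|J|}.$$
Obtain $T'$ by replacing $C(f)$ and the $p$-th singular block with $C(fh)\oplus C(g)$. By Lemma 6(2), $T\le T'$. We have $\rho'=\rho+1$ and $p'=p-1$, so $t'=t$.

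We compute $\mu'_s$ using (3).

- If $s\notin J$, then $\ell_s$ divides neither $g$ nor $h$, so $\mu'_s=\mu_s$.
- If $s\in J$ and $\ell_s\mid f$, then $\ell_s$ divides both $fh$ and $g$, so $\mu'_s=\mu_s+1$.
- If $s\in J$ and $\ell_s\nmid f$, then $\ell_s$ divides $fh$ but not $g$, so $\mu'_s=\mu_s+1$.

Thus the sets $J_1,\dots,J_{p-1}$ give $u'_s=u_s$ for every $s$.

It remains to check that $\delta'\le t$. Since $g\mid\Lambda_S$, (3) gives $\delta'\le\max\{1,\delta\}$, which suffices when $t\ge1$. Suppose $t=0$. Then all $u_s$ vanish, and (4) forces $|J|=e+1$. Also $\delta=0$, so $f\mid\Lambda_S$. Hence $fh=\operatorname{lcm}(f,\Lambda_J)$ divides $\Lambda_S$, and $\delta'=0$.

*Case 2: $p=0$.* Now $u_s=r_s-\mu_s$. Let $L=\{s\in S:u_s<0\}$. Every $s\in L$ has $\mu_s\ge1$, so $\ell_s\mid f_1$. Set
$$g=\frac{\gcd(f_1,\Lambda_S)}{\Lambda_L},\qquad e=\deg f_1-\deg g .$$
If $e=0$, then $f_1\mid\Lambda_S$ and $L=\emptyset$. Apart from its zero summand, $T$ is then equivalent to $\bigoplus_s\ell_sI_{\mu_s}$ with $\mu_s\le r_s$. So $T\le D_r$.

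Assume $e\ge1$. Then $t\ge1$, because $t=0$ would give $\delta=0$ and $L=\emptyset$, hence $e=0$. Obtain $T'$ by replacing $C(f_1)$ with $C(g)\oplus P_e$. By Lemma 6(1), $T\le T'$. We have $\rho'=\rho$, $p'=1$ and $t'=t-1$, so $2t'+p'<2t+p$. By (3),
$$\delta'\le(\delta-1)^+\le t',\qquad \mu'_s=\begin{cases}\mu_s-1&\text{if }s\in L,\\ \mu_s&\text{otherwise.}\end{cases}$$

Assign the set $J=\{s\in S:u_s=t\}$ to the new singular block. It is disjoint from $L$. The new value $u'_s$ equals $t-1$ on $J$, lies in $[1-t,0]$ on $L$, and lies in $[0,t-1]$ elsewhere. Hence $|u'_s|\le t'$ for every $s$.

It remains to check that $|J|\le e+1$. Let $z_i$ be the degree of $f_i/\gcd(f_i,\Lambda_S)$. The $z_i$ are non-increasing and vanish for $i>\delta$, so $\sum_iz_i\le tz_1$. The middle term of (4) equals $\sum_iz_i$. Therefore
$$t|J|-t|L|\ \le\ \sum_su_s\ =\ t+\sum_iz_i\ \le\ t+tz_1 .$$
Dividing by $t$ gives $|J|\le1+z_1+|L|=e+1$. ∎

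This completes the proof of Theorem 2.

## 4 Tensor rank over finite fields

We now minimize $N$ over the vectors $r$ allowed by Theorem 2.

**Theorem 8.** *For every field $F$, every finite $S\subseteq\mathbb P^1(F)$ with $|S|\ge2$, and every pencil $T$,*
$$R_S(T)=\max\left\{\rho+p+\delta,\ \left\lceil\frac{\sum_{s\in S}\operatorname{rk}T(s)+\sum_i(|S|-1-e_i)^+}{|S|-1}\right\rceil\right\}.$$

*Proof.* The lower bound follows from (a) and from (c) with $J=S$, since $\sum_{s\in S}(N-r_s)=(|S|-1)N$.

Conversely, let $N$ be the displayed maximum, so that $t=N-\rho-p\ge\delta$. Choose any sets $J_i\subseteq S$ of size $\min\{|S|,e_i+1\}$, and put $b_s=\mu_s+|\{i:s\in J_i\}|$. Then
$$\sum_s(b_s-t)^+\le\sum_sb_s\le\rho+p\le N .$$
Using (1) and the choice of $N$, we also have
$$\sum_s(b_s+t)=|S|N-\sum_s\operatorname{rk}T(s)-\sum_i(|S|-1-e_i)^+\ \ge\ N .$$
Hence there are integers $r_s\in[(b_s-t)^+,\,b_s+t]$ with sum $N$. They satisfy condition 3 of Theorem 2. ∎

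For $S=\mathbb P^1(\mathbb F_q)$, the form $\Lambda_S$ is a scalar multiple of $x^qy-xy^q$. We obtain the following.

**Corollary 9.** *Let $T$ be a pencil over $\mathbb F_q$, and let $\delta$ count its invariant factors that do not divide $x^qy-xy^q$. Then*
$$R(T)=\max\left\{\rho+p+\delta,\ \left\lceil\frac1q\Big(\sum_{s\in\mathbb P^1(\mathbb F_q)}\operatorname{rk}T(s)+\sum_{i=1}^p(q-e_i)^+\Big)\right\rceil\right\}.$$

Without the summands $(q-e_i)^+$, the second term is the Plotkin-type averaging bound familiar from the coding approach to bilinear complexity.

**Example 10.** If $f$ is irreducible of degree $n\ge2$, then $R(C(f))=n+\lceil n/q\rceil$. For $q=2$ and $n=3$ this gives $5$, in agreement with the example of [25].

Over large fields, a summand $P_e$ always contributes its own rank to the total. This fails over small fields. Over $\mathbb F_2$, we have $R(P_3)=5$ and $R(C(x^2))=3$, but $R(P_3\oplus C(x^2))=7$.

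## 5 Rank Median and Rank Closest for three matrices

Let $A_1,A_2,A_3\in F^{m\times n}$. Take the three points
$$s_1=(0,1),\qquad s_2=(-1,0),\qquad s_3=(1,-1),$$
which are distinct over every field. Their linear forms are $x$, $y$ and $-x-y$. Let $S=\{s_1,s_2,s_3\}$ and
$$T=x(A_1-A_3)+y(A_2-A_3).$$
The ranks of $T(s_1),T(s_2),T(s_3)$ are $d_{23},d_{13},d_{12}$. Let $\rho,p,\delta$ be the parameters of $T$ with respect to $S$, and let $p_1$ be the number of indices $e_i$ equal to $1$.

**Theorem 11.** *For three matrices over any field, the following hold.*

1. *The median value is*
$$\mathsf{med}=\max\left\{\rho+p+\delta,\ \left\lceil\frac{d_{12}+d_{13}+d_{23}+p_1}{2}\right\rceil\right\}.$$
2. *Let $r_1,r_2,r_3$ be non-negative integers. Some $X$ satisfies $\operatorname{rk}(X-A_i)\le r_i$ for all $i$ if and only if*
$$r_1+r_2+r_3\ge\mathsf{med}\qquad\text{and}\qquad r_i+r_j\ge d_{ij}\ \text{ for all }i<j .$$
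3. *The closest value is*
$$\mathsf{clo}=\max\left\{\lceil\mathsf{med}/3\rceil,\ \max_{i<j}\lceil d_{ij}/2\rceil\right\}.$$

*Proof.* The equation $T=xM_1+yM_2-(x+y)M_3$ holds exactly when the three matrices $A_i-M_i$ are equal. Calling their common value $X$, we see that decompositions of type $r$ correspond to matrices $X$ with $\operatorname{rk}(X-A_i)\le r_i$. Thus $\mathsf{med}=R_S(T)$, and the first statement is Theorem 8.

The conditions of the second statement are clearly necessary. Suppose they hold. We verify condition 2 of Theorem 2, writing $\mu_i$ for $\mu_{s_i}$.

The inequality $N\ge\mathsf{med}$ gives (a), and it gives (c) for $J=S$. For $|J|=1$, (c) is one of the inequalities $r_i+r_j\ge d_{ij}$. For $|J|=2$ it is the sum of two of them, because every $e_i$ is at least $1$. For (b), observe that $\rho\ge p+\mu_1+\mu_2+\mu_3$. Hence
$$N+r_1\ \ge\ d_{12}+d_{13}\ =\ 2\rho-\mu_3-\mu_2\ \ge\ \rho+p+\mu_1 .$$
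This is (b) at $s_1$, and the other two points are symmetric.

The third statement follows from the second by taking $r_1=r_2=r_3$. ∎

Minimal indices and invariant factors do not change under field extension, so neither do $\mathsf{med}$ and $\mathsf{clo}$. In particular, three rational matrices have a rational median that is optimal among all real or complex matrices.

**Example 12.** Let $A_1=0$ and $A_2=I_4$, and let $A_3$ be the direct sum of two nilpotent Jordan blocks of size $2$. The distances are $4,2,4$, so the triangle inequality gives $\mathsf{med}\ge5$. The pencil has invariant factors $y^2,y^2$ and no singular blocks. Thus $\rho+p+\delta=6$ and $\mathsf{med}=6$.

## 6 Polynomial-time algorithms

We use two deterministic polynomial-time algorithms, each available over $\mathbb Q$ and over finite fields.

- The Smith form of a univariate polynomial matrix can be computed [27].
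- Given two simultaneously similar tuples of square matrices, a conjugating matrix can be computed [7].

The second also finds an equivalence between two equivalent pencils. To see this, encode $xA+yB$ by three operators on $F^m\oplus F^n$: the projection onto $F^m$, and the two operators whose only nonzero block is $A$ or $B$.

**Theorem 13.** *Let $F$ be $\mathbb Q$ or a fixed finite field. Given $T$, $S$ and $r$, one can decide in deterministic polynomial time whether a decomposition of type $r$ exists, and construct one if it does.*

*Proof.* Replace each $r_s$ by $\min\{r_s,m,n\}$, so that $N$ is polynomially bounded.

The Smith forms of $T(x,1)$ and $T(1,y)$ give the invariant factors. Each $\kappa_d(T)$ with $d\le m+n$ is the nullity of a matrix over $F$ of polynomial size. For $e\ge1$, the multiplicity of $P_e^{\mathsf T}$ is
$$\kappa_e(T)-2\kappa_{e-1}(T)+\kappa_{e-2}(T),$$
and that of $P_e$ is obtained by transposition. So the canonical form, and an equivalence to it, can be computed.

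Test (a) and (b), and compute a maximum flow in the network of Lemma 5. If a test fails or a source arc is not saturated, then condition 2 fails and there is no decomposition. Otherwise the flow gives the sets of condition 3.

Now follow the proof of Lemma 7. It takes at most $2t+p\le2N$ steps. Each step uses the explicit maps of Lemma 6, followed by an equivalence that restores the canonical form. Composing these restrictions gives $T=UD_rU'$, from which the $M_s$ are read off.

It remains to bound the bit lengths over $\mathbb Q$. Every intermediate invariant factor has degree at most $N$. No step increases the largest multiplicity of an irreducible factor other than the $\ell_s$. Hence every intermediate invariant factor divides $f_1\Lambda_S^N$, where $f_1$ belongs to the input. Normalized to have leading coefficient $1$, the divisors of a rational polynomial have bit length polynomial in its degree and bit length [20]. The matrices of each step are computed from these normalized data alone, so they have polynomial bit length. The same is true of a product of polynomially many such matrices. ∎

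Theorems 8 and 11 supply optimal vectors $r$, which gives the following.

**Corollary 14.** *Over every fixed finite field, the tensor rank of a pencil and an optimal decomposition can be computed in polynomial time. Over every fixed finite field and over $\mathbb Q$, optimal solutions of Rank Median and Rank Closest for three matrices can be computed in polynomial time.*

## 7 NP-hardness for four or more matrices

We place the threshold at the bound given by the triangle inequality, which forces every solution onto shortest paths between the inputs. Cunha, Nascimento and Mary [9] use this device for the closest permutation under the swap distance. For four matrices, it turns the problem into a question about invariant subspaces.

### 7.1 Medians and invariant subspaces

The next lemma uses the standard encoding of a linear operator by four subspaces, as in Gelfand and Ponomarev [13].

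**Lemma 15.** *Let $k\ge4$ and let $n$ be even. Let $H$, $G_2=0$, $G_3=I$, $G_4,\dots,G_k$ be $n\times n$ matrices whose pairwise differences are invertible. Put*
$$A_1=0,\qquad A_i=(H-G_i)^{-1}\quad(2\le i\le k).$$
*Then $d_{ij}=n$ for all $i\neq j$, and the following are equivalent.*

- *(i) $\mathsf{clo}\le n/2$.*
- *(ii) $\mathsf{med}\le kn/2$.*
- *(iii) Some subspace $W\subseteq F^n$ of dimension $n/2$ is invariant under $G_4,\dots,G_k$ and satisfies $W+HW=F^n$.*

*Proof.* Write $\Gamma(X)=\{(u,Xu):u\in F^n\}$, so that
$$\operatorname{rk}(X-Y)=n-\dim(\Gamma(X)\cap\Gamma(Y)).$$
Let $E_1=0\oplus F^n$ and $E_i=\Gamma(G_i)$ for $i\ge2$. These subspaces are pairwise complementary. The automorphism $\theta(u,v)=(Hu-v,\,u)$ maps $E_i$ onto $\Gamma(A_i)$, so $d_{ij}=n$.

The map $X\mapsto Z=\theta^{-1}\Gamma(X)$ is a bijection from $n\times n$ matrices to those $n$-dimensional subspaces $Z$ that $(u,v)\mapsto Hu-v$ maps onto $F^n$. It satisfies
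$$\operatorname{rk}(X-A_i)=n-\dim(Z\cap E_i).$$

Assume (iii). Then $Z=W\oplus W$ corresponds to a matrix, and it meets every $E_i$ in dimension $n/2$. This gives (i). Clearly (i) implies (ii).

Assume (ii). Let $Z$ correspond to an optimal median, and put $z_i=\dim(Z\cap E_i)$. Then $\sum_iz_i\ge kn/2$, while $z_i+z_j\le n$ for all $i\ne j$. Summing the pairwise inequalities shows that all of them are tight, so every $z_i$ equals $n/2$.

Write $Z\cap E_2=W\oplus0$ and $Z\cap E_1=0\oplus W'$. By dimension, $Z=W\oplus W'$. Since $Z\cap E_3$ is isomorphic to $W\cap W'$, we get $W'=W$. For $i\ge4$, the space $Z\cap E_i$ is isomorphic to $\{u\in W:G_iu\in W\}$, so $G_iW\subseteq W$. Finally, $W+HW=F^n$ because $Z$ corresponds to a matrix. ∎

### 7.2 The reduction

We reduce from 3-SAT, with three distinct variables in every clause.

**Construction 16.** Let $\phi$ be a formula with $m\ge1$ clauses. Introduce a basis $\Omega$, divided into *groups*, and define an operator $H_0$ as follows.

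- Each variable $v$ has a group $v_1,\bar v_1,\dots,v_m,\bar v_m$. The operator $H_0$ permutes these vectors cyclically in this order.
- Each clause $j$ has a group $c_{j0},c_{j1},c_{j2},c_{j3}$. The operator $H_0$ permutes $c_{j1},c_{j2},c_{j3}$ cyclically, and
$$H_0c_{j0}=c_{j0}+c_{j1}+c_{j2}+c_{j3}.$$

Then $n_0=|\Omega|$ is even, and $H_0$ is invertible over every field.

For $h=1,2,3$, the *mate* of $c_{jh}$ is $v_j$ if the $h$-th literal of clause $j$ is $v$, and $\bar v_j$ if it is $\neg v$. Partition $\Omega$ into *chains*: each $c_{jh}$ with $h\ge1$ forms a chain with its mate, and every remaining vector forms a chain by itself.

A set $Y\subseteq\Omega$ is *closed* if it contains the mate of each of its elements $c_{jh}$ with $h\ge1$. It is *good* if it is closed, $|Y|=n_0/2$, and $\langle Y\rangle+H_0\langle Y\rangle$ is the whole space.

**Lemma 17.** *Over every field, a good set exists if and only if $\phi$ is satisfiable.*

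*Proof.* Let $Y$ be good. Since $H_0$ preserves the span of each group, $Y$ contains at least half of each group, and hence exactly half.

In the group of a variable $v$, the elements of $Y$ and their images under $H_0$ cover the group. So the elements of $Y$ alternate along the cycle: they are either all the $v_j$ or all the $\bar v_j$. Set $v$ true in the first case and false in the second. In the group of clause $j$, the set $Y$ has two elements, so it contains some $c_{jh}$ with $h\ge1$. The mate of $c_{jh}$ lies in $Y$, so the corresponding literal is true.

Conversely, take a satisfying assignment. Put into $Y$ all $v_j$ for the true variables and all $\bar v_j$ for the false ones. For each clause $j$, add $c_{j0}$ and one $c_{jh}$ whose literal is true. This set is closed and has size $n_0/2$. The space $\langle Y\rangle+H_0\langle Y\rangle$ contains every variable group. In each clause group it contains $c_{j0}$, two of the other three vectors, and the sum of all four. So it is the whole space. ∎

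**Theorem 18.** *For every field $F$ and every fixed $k\ge4$, Rank Median and Rank Closest are NP-hard. This holds for $n\times n$ inputs over the prime field of $F$ with all pairwise distances equal to $n$, and with thresholds $kn/2$ and $n/2$, respectively. For finite $F$, both problems are NP-complete.*

*Proof.* Let $F_0$ be the prime field of $F$. We first choose an extension $K/F_0$ of degree $\tau$, and a scalar $\alpha\in K\setminus\{0,1\}$ for each chain.

If $F_0=\mathbb Q$, take $K=\mathbb Q$ and $\tau=1$, and use the scalars $2,3,\dots$

If $F_0$ is finite, let $\tau$ be the least prime with
$$(|F_0|^\tau-|F_0|)/\tau\ \ge\ 2n_0+k,$$
and let $K$ be the extension of degree $\tau$. By Bertrand's postulate, $|K|$ is polynomial in $n_0$, so $K$ can be constructed by exhaustive search. The elements of $K\setminus F_0$ fall into at least $n_0$ Galois orbits, each of size $\tau$. Choose the scalars of different chains from different orbits.

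*The operators.* Define $G_4$ on $K^\Omega$ chain by chain. On a one-element chain it is multiplication by $\alpha$. On a chain consisting of a clause vector $c$ and its mate $c'$, put
$$G_4c=\alpha c+c',\qquad G_4c'=\alpha c' .$$
Choose $\lambda\in K\setminus\{0\}$ such that $\lambda H_0-I$ and $\lambda H_0-G_4$ are invertible, and put $H=\lambda H_0$. Since $H_0$ is invertible, at most $2n_0$ nonzero values of $\lambda$ are excluded. For $5\le i\le k$, put $G_i=\gamma_iI$, where the $\gamma_i\in K$ are distinct and avoid $0$, $1$ and the eigenvalues of $H$ and $G_4$. The field $K$ is large enough for these choices. Over $\mathbb Q$ they can be made in $\{1,\dots,2n_0+k\}$.

All pairwise differences among $H,0,I,G_4,\dots,G_k$ are invertible. Regard these operators as $F_0$-linear maps, represented by matrices of size $n=\tau n_0$. Lemma 15 then gives the inputs $A_1,\dots,A_k$ in polynomial time. It remains to show that condition (iii) of that lemma holds over $F$ if and only if $\phi$ is satisfiable.

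($\Leftarrow$) Let $Y$ be a good set over $K$. Its $K$-span is invariant under $G_4$, because $Y$ is closed, and under the scalar operators $G_5,\dots,G_k$. It therefore satisfies (iii) as an $F_0$-subspace. Extending scalars gives (iii) over $F$.

($\Rightarrow$) Let $W$ satisfy (iii), and extend scalars to an algebraic closure $\overline F$. We have
$$K\otimes_{F_0}\overline F\cong\bigoplus_\sigma\overline F,$$
where $\sigma$ ranges over the $\tau$ embeddings of $K$ in $\overline F$. Under this isomorphism, $G_4$ becomes $\bigoplus_\sigma\sigma(G_4)$ and $H$ becomes $\bigoplus_\sigma\sigma(\lambda)H_0$. Both act on $\tau$ copies of the basis $\Omega$.

Each chain in each copy spans a single Jordan block of $G_4$, and these blocks have pairwise distinct eigenvalues. So $W$ is the direct sum of its intersections with the blocks. The only invariant subspaces of a two-element chain are $0$, $\langle c'\rangle$ and $\langle c,c'\rangle$. It follows that $W=\bigoplus_\sigma\langle Y_\sigma\rangle$ for closed sets $Y_\sigma$.

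Since $W+HW$ is the whole space, each $\langle Y_\sigma\rangle+H_0\langle Y_\sigma\rangle$ is the whole of its copy. In particular $|Y_\sigma|\ge n_0/2$ for every $\sigma$, and $\dim W=n/2$ forces equality. So every $Y_\sigma$ is good, and $\phi$ is satisfiable by Lemma 17.

For finite $F$, the matrix $X$ is a polynomial-size certificate, so both problems lie in NP. ∎

Combining this with Corollary 14 classifies every number of inputs. The cases $k\le2$ follow directly from a rank decomposition of the difference of the inputs.

**Corollary 19 (dichotomy).** *Over $\mathbb Q$ and over every fixed finite field, Rank Median and Rank Closest with $k$ inputs are solvable in polynomial time for $k\le3$ and NP-hard for every $k\ge4$.*

## 8 Conclusion and open problems

We determined the tensor rank of every matrix pencil over every finite field. One additional lower bound corrects the formula of Grigoriev and Ja'Ja', and two exchanges between regular and singular blocks give a matching decomposition. Applied to three points of the projective line, the same result solves Rank Median and Rank Closest for three arbitrary matrices. A fourth input makes both problems NP-hard. We leave three questions.

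1. *Approximability.* Does Rank Median with four inputs have a polynomial-time approximation scheme? Our reduction relies on exactly invariant subspaces and does not establish a constant gap.

2. *Symmetric decompositions.* Which vectors $r$ are feasible when $T$ and all the $M_s$ must be symmetric, or alternating? The restrictions of Lemma 6 do not preserve these properties.

3. *Running time.* Can an optimal decomposition of an $n\times n$ pencil over a fixed finite field be found with $O(n^3)$ field operations?
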